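\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Balancing fractional Brownian motion:\\ optimal order, sharp constants and lognormal fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

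\begin{abstract}
We show that $n$ independent fractional Brownian motions on $[0,1]$ have discrepancy $\Theta(n^{1/2-H})$ with high probability, for every Hurst exponent $H\in(0,1)$. This removes the logarithmic gap in a theorem of Luo and Xu. For $H\in[\log2-1/2,\,1/2]\cup[\log 2,1)$ we find the constant: the discrepancy is $(1+o(1))(\kappa_H/\log2)^Hn^{1/2-H}$, where $\kappa_H$ is the small-ball constant. For the other exponents we determine the constant within a factor $1.18$. At $H=1/2$ we prove the conjecture of Luo and Xu that the number of good signings is asymptotically lognormal. We also give polynomial-time algorithms that attain the optimal order for $H<1/2$, loss $\Oo(\log n)$ for $H=1/2$, and loss tending to zero for $H>1/2$. The main tools are a lognormal limit theorem for balancing Gaussian vectors into a symmetric convex body and a small-ball inequality for two correlated fractional Brownian motions.
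\end{abstract}

\section{Introduction}\label{sec:intro}

For continuous functions $f_1,\dots,f_n$ on $[0,1]$, define the \emph{loss} of a signing $\sigma\in\{\pm1\}^n$ and the \emph{discrepancy} by
\[
L(\sigma)\coloneqq\Bigl\|\sum_{i=1}^n\sigma_if_i\Bigr\|_\infty,\qquad \disc(f_1,\dots,f_n)\coloneqq\min_\sigma L(\sigma).
\]
For vectors in place of functions, this is the classical balancing problem. Its worst-case theory rests largely on partial coloring \citep{spencer,lm}.

The average case for vectors was studied by \citet{kklo}, \citet{costello} and \citet{tmr}. When the dimension is proportional to $n$, the Gaussian problem is the symmetric binary perceptron \citep{apz}. There the first moment locates the threshold \citep{px,als}, and the number of solutions has lognormal fluctuations \citep{als}; see \citet{dghl} for fluctuations up to criticality. In the perceptron the constraint is a product over independent coordinates. Less is known without this structure. For Gaussian matrices in the operator norm, \citet{maillard} obtained first and second moment bounds and found a regime where the second moment method fails.

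\citet{lx} introduced the case where the $f_i$ are independent copies of a fractional Brownian motion (fBm) $B$ with Hurst exponent $H\in(0,1)$. Thus $B$ is a centered Gaussian process with $B(0)=0$ and $\E(B(t)-B(s))^2=|t-s|^{2H}$. We work in this setting throughout. Their Theorem~1.1 states that, with high probability,
\[
n^{1/2-H}\lesssim\disc(f_1,\dots,f_n)\lesssim n^{1/2-H}(\log n)^{c(H)},
\]
where $c(H)=1/2$ for $H<1/2$ and $c(H)=H+1/2$ otherwise. It also provides the algorithmic guarantees recalled in Table~\ref{tab}. For $H=1/2$ they showed that the discrepancy is at most $a$ with probability bounded away from zero when $a>a_0\coloneqq\pi/\sqrt{8\log2}$. They left open whether this probability tends to one. We know of no later improvement of these results.

\paragraph{Main results.}
By \citet{lilinde}, the limit
\begin{equation}\label{kappa}
\kappa_H\coloneqq-\lim_{\e\to0}\e^{1/H}\log\Pp\{\|B\|_\infty\le\e\}
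\end{equation}
exists in $(0,\infty)$. For Brownian motion, $\kappa_{1/2}=\pi^2/8$. Set
\[
\alpha_H\coloneqq\begin{cases}\min\{H+1/2,\ \log2\}& H\le1/2,\\ \min\{H,\ \log 2\}&H>1/2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$.
\begin{enumerate}
\item[(1)] For every $\e>0$, with probability $1-o(1)$,
\[
\Bigl(\frac{\kappa_H}{\log2}\Bigr)^H-\e\ \le\ \frac{\disc(f_1,\dots,f_n)}{n^{1/2-H}}\ \le\ \Bigl(\frac{\kappa_H}{\alpha_H}\Bigr)^H+\e .
\]
In particular, if $H\in[\log2-1/2,\,1/2]\cup[\log2,1)$, then
\[
n^{H-1/2}\disc(f_1,\dots,f_n)\longrightarrow(\kappa_H/\log 2)^H\quad\text{in probability}.
\]
\item[(2)] A randomized polynomial-time algorithm finds, with probability $1-o(1)$, a signing with
\[
L(\sigma)\lesssim_H\begin{cases}n^{1/2-H}&H<1/2,\\ \log n&H=1/2,\\ (\log n)^{1/2-H}\sqrt{\log\log n}&H>1/2.\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (1) settles the order of the discrepancy for every $H$. It leaves the constant undetermined on two intervals. The ratio $(\log2/\alpha_H)^H$ of the two bounds is below $1.02$ for $H<\log2-1/2\approx0.193$, and below $1.18$ for $1/2<H<\log2\approx0.693$. Part (2) shows that the optimal order can be reached efficiently when $H<1/2$. The algorithms use real arithmetic. They read the paths and the covariance function on a dyadic grid of polynomial size, whereas the algorithm of \citet{lx} reads wavelet coefficients.

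Our second result concerns $H=1/2$ and the count $Z_n(a)\coloneqq\#\{\sigma:L(\sigma)\le a\}$. Let $\lambda_1(\rho)$ be the principal Dirichlet eigenvalue of $-(\partial_x^2+2\rho\,\partial_x\partial_y+\partial_y^2)$ on $[-1,1]^2$. Put $\beta\coloneqq-\lambda_1''(0)/2$, which \citet{lx} show to lie in $[0.982,0.983]$.

\begin{theorem}\label{thm:conj}
Let $H=1/2$ and $a>a_0$. Then
\[
\frac{Z_n(a)}{\E[Z_n(a)]}\xrightarrow{d}\mathrm{Lognormal}\Bigl(-\frac{\lambda(a)}2,\lambda(a)\Bigr),\qquad\lambda(a)\coloneqq-\frac12\log\Bigl(1-\frac\beta{a^2}\Bigr).
\]
\end{theorem}

This is Conjecture~5.1 of \citet{lx}. We derive it from a limit theorem for general symmetric convex bodies, in which log-concavity takes the place of the product structure of the perceptron.

\paragraph{Organization.}
Section~\ref{sec:balance} states two propositions and proves Theorem~\ref{thm:main}. Section~\ref{sec:critical} deduces Theorem~\ref{thm:conj}. The propositions are proved in Section~\ref{sec:props}, and Section~\ref{sec:con} lists what remains open.

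\section{Balancing fBm}\label{sec:balance}

The existential bound comes from a second moment argument applied to the whole sup-norm ball. It needs two inputs. One bounds the probability that two correlated signed sums are both small. The other turns such a bound, known only on the exponential scale, into a lognormal limit, and hence into existence with high probability. The algorithms are independent of this argument. Table~\ref{tab} compares the outcome with the earlier bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
&\multicolumn{2}{c}{Existential upper bound}&\multicolumn{2}{c}{Constructive upper bound}\\
Regime&Luo--Xu&Here&Luo--Xu&Here\\
\midrule
$H<1/2$&$n^{1/2-H}\sqrt{\log n}$&$n^{1/2-H}$&$n^{1/2-H}\sqrt{\log n}$&$n^{1/2-H}$\\
$H=1/2$&$\log n$&$a_0+o(1)$&$(\log n)^{3/2}$&$\log n$\\
$H>1/2$&$n^{1/2-H}(\log n)^{H+1/2}$&$n^{1/2-H}$&$\sqrt{\log n}$&$(\log n)^{1/2-H+o(1)}$\\
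\bottomrule
\end{tabular}
\caption{Bounds holding with probability $1-o(1)$. Constants depending on $H$ are omitted.}\label{tab}
\end{table}

\subsection{Two ingredients}

Let $\gamma$ be the standard Gaussian measure in any dimension. Let $h$ be the binary entropy in nats, and put $I(\rho)\coloneqq\log2-h(\frac{1+\rho}2)$. Recall that $\rho^2/2\le I(\rho)\le\rho^2$ and that $I(\rho)\sim\rho^2/2$ as $\rho\to0$.

For a symmetric convex body $K_n\subset\R^{d_n}$, independent $x_1,\dots,x_n\sim\gamma$, and standard Gaussian vectors $X,X_\rho$ with $\E[XX_\rho^\top]=\rho\,\Id$, define
\[
W_n\coloneqq\frac{\#\{\sigma:n^{-1/2}\sum_i\sigma_ix_i\in K_n\}}{2^n\gamma(K_n)},\qquad
\Lambda_n(\rho)\coloneqq\log\frac{\Pp\{X,X_\rho\in K_n\}}{\gamma(K_n)^2}.
\]
Let $b_n\coloneqq n^{-1}\|\Id-\Cov(X\mid X\in K_n)\|_{\mathrm{HS}}^2$. The dimensions $d_n$ are arbitrary.

\begin{proposition}\label{prop:ln}
Suppose that for some $C<\infty$ and $\eta<1$,
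\[
\gamma(K_n/2)\ge e^{-Cn}\qquad\text{and}\qquad\limsup_{n}\frac{\Lambda_n(\rho)}n\le\eta I(\rho)\quad\text{for each }\rho\in(0,1].
\]
Then $\limsup_n b_n\le\eta$. Along any subsequence with $b_n\to b$,
\[
\E[W_n^2]\to(1-b)^{-1/2},\qquad W_n\xrightarrow{d}\mathrm{Lognormal}(-\lambda/2,\lambda),\qquad\lambda=-\tfrac12\log(1-b).
\]
\end{proposition}

Put $\theta_H\coloneqq1/(1+2H)$ for $H\le1/2$ and $\theta_H\coloneqq1/(2H)$ for $H>1/2$, so that $\alpha_H=\min\{\log2,1/(2\theta_H)\}$.

\begin{proposition}\label{prop:pair}
Let $B,B'$ be independent fBms, let $\rho\in[0,1]$, and put $B_\rho\coloneqq\rho B+\sqrt{1-\rho^2}B'$. Then
\[
\limsup_{\e\to0}\e^{1/H}\log\Pp\{\|B\|_\infty\le\e,\ \|B_\rho\|_\infty\le\e\}\le-\kappa_H\bigl(1+(1-\rho^2)^{\theta_H}\bigr).
\]
\end{proposition}

\subsection{The existential upper bound}\label{sec:exist}

\citet{topsoe} proved that $h(p)\le(\log2)\,(4p(1-p))^{\theta_*}$ for $p\in[0,1]$, where $\theta_*=1/\log4$. Equivalently, $I(\rho)\ge(\log 2)(1-(1-\rho^2)^{\theta_*})$. For $x\in[0,1]$, the quantity $1-x^\theta$ is nondecreasing in $\theta>0$, while $(1-x^\theta)/\theta$ is nonincreasing. Using the first fact if $\theta_H\le\theta_*$ and the second otherwise, we get
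\begin{equation}\label{entropy}
\alpha_H\bigl(1-(1-\rho^2)^{\theta_H}\bigr)\le I(\rho),\qquad0\le\rho\le1.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $a>(\kappa_H/\alpha_H)^H$ and $Z_n\coloneqq\#\{\sigma:L(\sigma)\le an^{1/2-H}\}$. Every subsequence has a further subsequence along which, for some $b\in[0,1)$, the ratio $Z_n/\E[Z_n]$ has the two limits stated for $W_n$ in Proposition~\ref{prop:ln}.
\end{lemma}

\begin{proof}
Put $\e_n=an^{-H}$ and $\alpha=\kappa_Ha^{-1/H}<\alpha_H$. By \eqref{kappa}, $\Pp\{\|B\|_\infty\le\e_n\}=e^{-(\alpha+o(1))n}$. Since the paths are continuous, there is a finite set $\mathcal T_n\subset(0,1]$ with
\[
\Pp\Bigl\{\max_{\mathcal T_n}|B|\le\e_n<\|B\|_\infty\Bigr\}\le e^{-n^2}.
\]
The vector $(B(t))_{t\in\mathcal T_n}$ is an invertible linear image of a standard Gaussian vector. In these coordinates, the event $\{\max_{\mathcal T_n}|B|\le\e_n\}$ is a symmetric convex body $K_n$.

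By \eqref{kappa}, $\gamma(K_n/2)\ge e^{-Cn}$. Proposition~\ref{prop:pair} and \eqref{entropy} give
\[
\limsup_n\frac{\Lambda_n(\rho)}n\le2\alpha-\alpha\bigl(1+(1-\rho^2)^{\theta_H}\bigr)\le\frac{\alpha}{\alpha_H}I(\rho).
\]
So Proposition~\ref{prop:ln} applies. The count in the numerator of $W_n$ differs from $Z_n$ with probability at most $2^ne^{-n^2}$. Both counts are at most $2^n$, and $\E[Z_n]\ge e^{-\Oo(n)}$. Hence $\E(W_n-Z_n/\E[Z_n])^2\to0$.
\end{proof}

None of the limit laws has an atom at zero. Therefore $\Pp\{Z_n=0\}\to0$, which is the upper bound in Theorem~\ref{thm:main}(1).

\subsection{The constructive upper bound}

\paragraph{The case $H<1/2$.}
We iterate the partial coloring lemma of \citet{lm}, which reads as follows.

\begin{lemma}[Lovett--Meka]\label{lem:lm}
Let $v_1,\dots,v_m\in\R^k$, $x\in[-1,1]^k$ and a small $\delta>0$ be given. Let $c_r\ge0$ satisfy $\sum_re^{-c_r^2/16}\le k/16$. In time polynomial in $m,k,1/\delta$, and with probability at least $0.1$, one finds $x'\in[-1,1]^k$ such that $|\langle x'-x,v_r\rangle|\le c_r|v_r|$ for all $r$ and $|x'_i|\ge1-\delta$ for at least $k/2$ indices.
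\end{lemma}

Fix $p>2/H$ with $1/p<1/2-H$, and take $J$ with $2^J\asymp n^{2/H}$. For $0\le j\le J$ and $0\le l<2^j$, write $\Delta_{jl}f=f((l+1)2^{-j})-f(l2^{-j})$. The variables $2^{j(pH-1)}\sum_l|\Delta_{jl}f_i|^p$ are independent over $i$ and have uniformly bounded second moments. By Chebyshev's inequality, with probability $1-\Oo(J/n)$,
\begin{equation}\label{besov}
\sum_{i=1}^n\sum_l|\Delta_{jl}f_i|^p\le C_1n2^{j(1-pH)}\qquad\text{for all }j\le J.
\end{equation}

Start from $x=0\in\R^n$, take $\delta=1/n$, and call $i$ \emph{free} if $|x_i|<1-\delta$. Suppose that $k\geq1$ indices are free, and let $v_{jl}\in\R^k$ list the corresponding $\Delta_{jl}f_i$. Whatever the free set is, H\"older's inequality and \eqref{besov} give
\[
\sum_l|v_{jl}|^p\le C_1k^{p/2-1}n2^{j(1-pH)}.
\]
Set $c_{jl}=0$ when $2^j\le k/64$. There are at most $k/32$ such pairs $(j,l)$. For the other pairs set
\[
c_{jl}=\tau_j/|v_{jl}|,\qquad\tau_j\coloneqq C_2k^{1/2-H}(n/k)^{1/p}(k/2^j)^{H/2}.
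\]
Since $e^{-c^2/16}\le C_pc^{-p}$, these contribute at most
\[
C_pC_1C_2^{-p}\,k\sum_{2^j>k/64}(2^j/k)^{1-pH/2}\le k/32
\]
to the sum in Lemma~\ref{lem:lm}, provided $C_2$ is large. We apply the lemma to the free coordinates, with up to $\Oo(\log n)$ attempts, since success can be checked.

The value of a path at a point of the level-$J$ grid is a sum of at most one increment from each level. So the round changes $\sum_ix_if_i$ on this grid by at most $\sum_{2^j>k/64}\tau_j\lesssim_Hn^{1/p}k^{1/2-H-1/p}$. As $k$ at least halves in each round, these changes add up to $\Oo(n^{1/2-H})$.

Finally, we round $x$ to signs and pass from the grid to $[0,1]$. The error is at most
\[
\frac1n\sum_i\|f_i\|_\infty+\sum_i\sup_{|t-s|\le2^{-J}}|f_i(t)-f_i(s)|.
\]
This has bounded expectation, so it is $o(n^{1/2-H})$ with high probability.

\paragraph{The case $H\ge1/2$.}
We process blocks of decreasing size, and each block cancels the coarse part of the current sum. This follows the multiscale majority idea of \citet{kimroche}. A last step flips a few well-chosen signs.

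Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Cameron--Martin norm and inner product of $B$. Let $E_j$ be the span of the functions $\E[B(\cdot)B(l2^{-j})]$ for $1\le l\le2^j$. Let $\Pi_jf$ be the element of $E_j$ that agrees with $f$ at the points $l2^{-j}$. Then $\Pi_j\Pi_{j'}=\Pi_{\min(j,j')}$. Moreover, $\Pi_jB$ is the conditional expectation of $B$ given its values at these points, and it is a standard Gaussian vector in $E_j$. Consequently,
\begin{equation}\label{krig}
\Var\bigl((\Id-\Pi_j)B(t)\bigr)\le2^{-2jH},\qquad\|(\Id-\Pi_j)u\|_\infty\le2^{-jH}|u|.
\end{equation}

Let $j_0=\lceil\log_2\log n\rceil$, and let $J$ be maximal with $256\cdot2^J\le n/4$. Reserve disjoint blocks of $k_j=256\cdot2^j$ indices for $j_0\le j\le J$. The other indices form the \emph{pool}. Its size, denoted $k_{J+1}$, satisfies $n/2\le k_{J+1}\le8k_J$. The algorithm is as follows.
\begin{enumerate}
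\item Give the pool the sign $+1$, and let $S_{J+1}$ be its sum.
\item For $j=J,\dots,j_0$, write $\Pi_jS_{j+1}=r_ju_j$ with $r_j\ge0$ and $|u_j|=1$. For $i$ in block $j$ put $g_i=\langle\Pi_jf_i,u_j\rangle$. Starting from $r_j$, add the numbers $\sigma_ig_i$ one at a time, choosing $\sigma_i$ so that $\sigma_ig_i$ has sign opposite to the running total. Let $y_j$ be the final total. Let $S_j$ be $S_{j+1}$ plus the signed sum of block $j$.
\item Put $e=\Pi_{j_0-1}S_{j_0}$ and $s=\lceil C_3\sqrt{\log n}\rceil$. Flip the signs of the $s$ pool paths that are closest to $e/(2s)$ in the maximum norm over a dyadic grid of mesh at most $1/n$.
\end{enumerate}

For the analysis, take independent auxiliary variables $\zeta_j\sim N(0,k_j)$ and define
\[
G_j\coloneqq k_j^{-1/2}\Bigl(\zeta_ju_j+\sum_{i\in\text{block }j}\sigma_i(f_i-g_iu_j)\Bigr),\qquad G_{J+1}\coloneqq k_{J+1}^{-1/2}S_{J+1}.
\]
Given the earlier steps, the $g_i$ are independent standard Gaussians, independent of the paths $f_i-g_iu_j$. Given also the $g_i$, the process $G_j$ is an fBm. So the $G_j$ are independent fBms, and
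\begin{equation}\label{rec}
S_j=(\Id-\Pi_j)S_{j+1}+\sqrt{k_j}\,G_j+(y_j-\zeta_j)u_j.
\end{equation}
We set $y_{J+1}=\zeta_{J+1}=0$ and $u_{J+1}=0$.

Since $j_0\to\infty$, Gaussian tail bounds show that, with probability $1-o(1)$, the following hold at all levels:
\[
|\Pi_{j-1}G_j|^2\le4\cdot2^{j-1},\qquad\sum_i|g_i|\ge k_j/2,\qquad\max_i|g_i|\le\sqrt{k_j},\qquad|\zeta_j|\le k_j^{3/4}.
\]
On this event, $|y_j|\le\sqrt{k_j}$ by downward induction. Indeed, the bound at level $j+1$ and \eqref{rec} give
\[
r_j\le2\sqrt{8k_j2^j}+o(k_j)\le k_j/2.
\]
Hence the running total reaches or crosses zero, and after that its modulus stays at most $\max_i|g_i|$. The same estimate gives $|e|\le k_{j_0}=\Oo(\log n)$.

Iterating \eqref{rec}, we obtain
\[
S_{j_0}-e=\Gamma+\sum_{j=j_0}^{J}(y_j-\zeta_j)(\Id-\Pi_{j-1})u_j,\qquad\Gamma\coloneqq\sum_{j=j_0}^{J+1}\sqrt{k_j}\,(\Id-\Pi_{j-1})G_j.
\]
Let $D_n=\log n$ if $H=1/2$, and $D_n=2^{j_0(1/2-H)}\sqrt{j_0}$ if $H>1/2$. The centered Gaussian process $\Gamma$ starts at zero and satisfies
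\[
\E(\Gamma(t)-\Gamma(t'))^2\lesssim\sum_{j=j_0}^{J+1}2^j\min\{|t-t'|,2^{-j}\}^{2H}\lesssim_H\begin{cases}\min\{n|t-t'|,\log n\}&H=1/2,\\ \min\{|t-t'|,2^{-j_0}\}^{2H-1}&H>1/2.\end{cases}
\]
Dudley's bound gives $\E\|\Gamma\|_\infty\lesssim_HD_n$. The pointwise variances are $o(D_n^2)$, so Gaussian concentration gives $\|\Gamma\|_\infty\lesssim_HD_n$ with high probability.

By \eqref{krig}, the remaining sum has norm at most $2\sum_j(\sqrt{k_j}+|\zeta_j|)2^{-jH}$. This quantity has mean $\Oo(D_n)$ and variance $o(D_n^2)$. Thus $\|S_{j_0}-e\|_\infty\lesssim_HD_n$ with high probability.

It remains to analyze Step~3. Let $\bar f$ be the average of the pool, and let $\bar f'$ be an independent copy of $\bar f$. The paths $\tilde f_i=f_i-\bar f+\bar f'$, for $i$ in the pool, are independent fBms. They are independent of $\bar f$ and of the blocks, and hence of $e$. Also $\|\bar f-\bar f'\|_\infty\le n^{-1/3}$ with high probability.

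Choose $C_3$ so that $|e/(2s)|^2\le\frac12\log n$ on the event above. By \eqref{kappa}, there is $\e=C_4(\log n)^{-H}$ with $\Pp\{\|B\|_\infty\le\e\}\ge n^{-1/4}$. The Cameron--Martin formula and Jensen's inequality give
\[
\Pp\{\|B-u\|_\infty\le\e\}\ge e^{-|u|^2/2}\,\Pp\{\|B\|_\infty\le\e\}.
\]
So, given $e$, each $\tilde f_i$ lies within $\e$ of $e/(2s)$ with probability at least $n^{-1/2}$. With high probability, at least $s$ of them do.

Between grid points, $e/(2s)$ and all the $f_i$ oscillate by $\Oo(n^{-H}\sqrt{\log n})$, with high probability. Hence every flipped path is within $2\e$ of $e/(2s)$ on $[0,1]$. The final loss is at most
\[
\|S_{j_0}-e\|_\infty+4s\e\lesssim_HD_n+(\log n)^{1/2-H}.
\]
This proves Theorem~\ref{thm:main}(2).

\subsection{The lower bound}

This is the first moment argument of \citet{lx}, combined with \eqref{kappa}. For fixed $\sigma$, the process $n^{-1/2}\sum_i\sigma_if_i$ is an fBm. Therefore
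\[
\Pp\{\disc(f_1,\dots,f_n)\le an^{1/2-H}\}\le\exp\bigl\{(\log2-\kappa_Ha^{-1/H}+o(1))n\bigr\},
\]
which tends to zero for $a<(\kappa_H/\log2)^H$.

\section{Critical regime}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
For $H=1/2$ we have $(\kappa_H/\alpha_H)^H=a_0$, so Lemma~\ref{lem:sub} applies to $Z_n(a)$ for every $a>a_0$. \citet[Section~3.1]{lx} proved that, for such $a$,
\[
\frac{\E[Z_n(a)^2]}{\E[Z_n(a)]^2}\to\Bigl(1-\frac{\beta}{a^2}\Bigr)^{-1/2}.
\]
Hence $b=\beta/a^2$ for every subsequence produced by the lemma, and the whole sequence converges.
\end{proof}

\section{Proofs of the two propositions}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:ln}}

We use the Poincar\'e inequality of \citet{bl}. If a probability measure has a log-concave density with respect to $N(0,t\,\Id)$, then $\Var(f)\le t\,\E|\nabla f|^2$ under it. A related functional inequality for a conditioned Gaussian pair is used in the second moment bound of \citet{maillard}.

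Write $K=K_n$ and $\Lambda=\Lambda_n$. Let $\Phi=\mathbf 1_K/\gamma(K)$ and $\nu=\Phi\gamma$. Choose coordinates in which $\Id-\Cov(\nu)$ is diagonal, with entries $\omega_\ell$. Then $0\le\omega_\ell\le1$ by the Poincar\'e inequality, and $\sum_\ell\omega_\ell^2=nb_n$. The function $t\mapsto\log\gamma(tK)$ is concave, and its derivative at $t=1$ is $d_n-\E_\nu|x|^2$. Thus
\begin{equation}\label{trace}
\sum_\ell\omega_\ell\le2\log\frac{\gamma(K)}{\gamma(K/2)}\le2Cn.
\end{equation}

Let $\Phi_m$ be the component of $\Phi$ of degree $m$ in the Hermite expansion in $L^2(\gamma)$. The odd components vanish. With $w_k=\|\Phi_{2k}\|^2$ we have
\begin{equation}\label{series}
e^{\Lambda(\rho)}=\sum_{k\ge0}w_k\rho^{2k},\qquad w_0=1,\qquad w_1=nb_n/2.
\end{equation}
Write $S_\sigma=n^{-1/2}\sum_i\sigma_ix_i$, and let $\E_\sigma$ be the average over signings. Let $R$ be the mean of $n$ independent uniform signs. Then $W_n=\sum_k\E_\sigma\Phi_{2k}(S_\sigma)$. The terms are orthogonal, with second moments $w_k\E[R^{2k}]$. Also $\E[R^{2k}]=\Oo(n^{-k})$. Implicit constants below may depend on $C$, $k$ and $D$, but not on the dimension.

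\paragraph{Step 1: a uniform bound on $\Lambda$.}
We first show that
\begin{equation}\label{mono}
\frac{\Lambda(\rho)}{\rho^2}\le\frac{\Lambda(\rho_0)}{\rho_0^2(1-\rho_0)^2},\qquad0<\rho\le\rho_0<1.
\end{equation}
Let $P(\rho)=\Pp\{X,X_\rho\in K\}$ and $M(x)=\Pp\{x+\sqrt{1-\rho}\,X\in K\}$. Differentiating the Hermite series term by term gives
\[
P^{(k)}(\rho)=\E\|\nabla^kM(\sqrt\rho X)\|_{\mathrm{HS}}^2,\qquad k=0,1,2.
\]
Put $g=\nabla\log M$ and $A=-\nabla^2\log M$. The function $M$ is even and log-concave, and it is a convolution with $N(0,(1-\rho)\Id)$. Hence $g$ is odd and $0\preceq A\preceq(1-\rho)^{-1}\Id$.

Let $\tilde\E$ be expectation under the probability measure proportional to $M^2\,\dd N(0,\rho\,\Id)$. Since $\tilde\E g=0$, the Poincar\'e inequality gives
\[
\Lambda'=\tilde\E|g|^2\le\rho\,\tilde\E\|A\|_{\mathrm{HS}}^2.
\]
Therefore
\[
\Lambda''=\tilde\E\|gg^\top-A\|^2_{\mathrm{HS}}-(\tilde\E|g|^2)^2\ge\tilde\E\|A\|_{\mathrm{HS}}^2-2\tilde\E\langle Ag,g\rangle\ge\Bigl(\frac1\rho-\frac2{1-\rho}\Bigr)\Lambda'.
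\]
So $\Lambda'(\rho)/(\rho(1-\rho)^2)$ is nondecreasing. Comparing its values at $t\rho$ and $t\rho_0$ and integrating over $t\in(0,1)$ yields \eqref{mono}.

Now fix $\eta'\in(\eta,1)$. We claim that for all large $n$,
\begin{equation}\label{unif}
\Lambda(\rho)\le\eta'nI(\rho)\qquad\text{for all }|\rho|\le1.
\end{equation}
Choose $\rho_0$ so small that $2\eta I(\rho_0)/(\rho_0^2(1-\rho_0)^2)<\eta'$. On $[0,\rho_0]$, the claim follows from \eqref{mono} and the hypothesis at $\rho_0$. On $[\rho_0,1]$, it follows from the hypothesis on a fine finite net, because $\Lambda$ is nondecreasing and $I$ is continuous and positive there. Finally, $\Lambda$ and $I$ are even.

Letting $\rho\to0$ in \eqref{unif} gives $b_n\le\eta'$, so $\limsup_nb_n\le\eta$. Taking $\rho=n^{-1/2}$ gives $w_k\le en^k$. From now on we work along a subsequence with $b_n\to b$.

\paragraph{Step 2: truncation.}
Chernoff's bound gives $\Pp\{nI(R)\ge t\}\le2e^{-t}$, so the variables $e^{\eta'nI(R)}$ are uniformly integrable. By \eqref{series} and \eqref{unif}, the sum $\sum_{k>D}w_kR^{2k}$ is always at most $e^{\eta'nI(R)}$. On the event $\{nR^2\le T\}$, for fixed $T$ and large $n$, it is at most $4^{-D}e^{\Lambda(2R)}\le4^{-D}e^{4T}$. The complementary event has probability at most $1/T$. Hence
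\begin{equation}\label{trunc}
\lim_{D\to\infty}\limsup_n\E\Bigl(W_n-\sum_{k\le D}\E_\sigma\Phi_{2k}(S_\sigma)\Bigr)^2=0.
\end{equation}

\paragraph{Step 3: the covariance determines the low degrees.}
Define
\[
\tilde\Phi_{2k}(x)\coloneqq\sum_{|\mathcal J|=k}\ \prod_{\ell\in\mathcal J}\Bigl(-\frac{\omega_\ell}2(x_\ell^2-1)\Bigr),
\]
where $\mathcal J$ ranges over sets of coordinates. We claim that for each fixed $k$,
\begin{equation}\label{close}
\|\Phi_{2k}-\tilde\Phi_{2k}\|^2=\Oo(n^{k-1}).
\end{equation}

Let $\He_\mu$ be the monic Hermite polynomial with multi-index $\mu$, and let $e_\ell$ be the $\ell$th unit multi-index. Put $c_\mu=\E_\nu\He_\mu$, so that $\Phi=\sum_\mu c_\mu\He_\mu/\mu!$. The corresponding coefficients of the $\tilde\Phi_{2k}$ are $\tilde c_\mu=\prod_{\ell\in\mathcal J}(-\omega_\ell)$ if $\mu=2\cdot\mathbf 1_{\mathcal J}$, and zero otherwise. The two families agree in degrees $0$ and $2$. For $k\ge2$ and $|\mu|=2k-1$, set
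\[
r_{\mu,\ell}\coloneqq c_{\mu+e_\ell}+\omega_\ell\mu_\ell\,c_{\mu-e_\ell},
\]
and define $\tilde r_{\mu,\ell}$ from $\tilde c$ in the same way. We will show that both are small.

By the Poincar\'e inequality, the bilinear form
\[
Q(f,f')\coloneqq\E_\nu\langle\nabla f,\nabla f'\rangle-\Cov_\nu(f,f')
\]
is positive semidefinite on polynomials. It satisfies $Q(x_\ell,x_j)=\omega_\ell\mathbf 1\{\ell=j\}$. Take $p=\sum_{|\mu|=2k-1}u_\mu\He_\mu$ with $\sum_\mu u_\mu^2=1$, and let $p^\perp=p-\langle\E_\nu\nabla p,x\rangle$. We have $(x_\ell-\partial_\ell)\He_\mu=\He_{\mu+e_\ell}$ and $\partial_\ell\He_\mu=\mu_\ell\He_{\mu-e_\ell}$. It follows that
\[
\sum_\mu u_\mu r_{\mu,\ell}=\E_\nu[x_\ell p-\partial_\ell p]+\omega_\ell\,\E_\nu[\partial_\ell p]=-Q(x_\ell,p^\perp).
\]
By Cauchy--Schwarz, the square of this number is at most $\omega_\ell\,Q(p^\perp,p^\perp)$. Repeated use of the Poincar\'e inequality gives
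\[
Q(p^\perp,p^\perp)\le\E_\nu|\nabla p-\E_\nu\nabla p|^2\le\sum_{j=2}^{2k-1}\|\E_\nu\nabla^jp\|_{\mathrm{HS}}^2\le\sum_{j=2}^{2k-1}\|\Phi_{2k-1-j}\|^2\,\E_\gamma\|\nabla^jp\|_{\mathrm{HS}}^2.
\]
The last step holds because every entry of $\nabla^jp$ has pure Hermite degree $2k-1-j$.

Here $\E_\gamma\|\nabla^jp\|^2_{\mathrm{HS}}=\Oo(1)$, and only odd $j\ge3$ contribute. Since $w_m\le en^m$, the right side is $\Oo(n^{k-2})$. Maximizing over $u$, summing over $\ell$ and using \eqref{trace}, we find
\[
\sum_{\ell}\sum_{|\mu|=2k-1}r_{\mu,\ell}^2=\Oo(n^{k-1}).
\]

Next, $\tilde r_{\mu,\ell}$ vanishes unless $\mu=2\cdot\mathbf 1_{\mathcal J}+e_\ell$ with $\ell\in\mathcal J$ and $|\mathcal J|=k-1$. In that case it equals $3\omega_\ell\tilde c_{2\cdot\mathbf 1_{\mathcal J}}$. So $\sum_{\ell,\mu}\tilde r_{\mu,\ell}^2\le9k(nb_n)^{k-1}=\Oo(n^{k-1})$.

Let $\delta_k=\sum_{|\mu|=2k}(c_\mu-\tilde c_\mu)^2$. Subtracting the definitions of $r$ and $\tilde r$ gives
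\[
\delta_k\le\sum_\ell\sum_{|\mu|=2k-1}(c_{\mu+e_\ell}-\tilde c_{\mu+e_\ell})^2\le3(2k)^2nb_n\,\delta_{k-1}+\Oo(n^{k-1}).
\]
Since $\delta_1=0$, induction proves \eqref{close}.

Now define
\[
Y_\ell(\sigma)\coloneqq-\frac{\omega_\ell}2\bigl((S_\sigma)_\ell^2-1\bigr),\qquad F_D(Y)\coloneqq\E_\sigma\sum_{|\mathcal J|\le D}\ \prod_{\ell\in\mathcal J}Y_\ell(\sigma).
\]
By \eqref{close}, $\E_\sigma(\Phi_{2k}-\tilde\Phi_{2k})(S_\sigma)$ has second moment $\E[R^{2k}]\,\Oo(n^{k-1})=\Oo(1/n)$. Together with \eqref{trunc}, this gives
\begin{equation}\label{approx}
\lim_{D\to\infty}\limsup_n\E(W_n-F_D(Y))^2=0.
\end{equation}

\paragraph{Step 4: Gaussian replacement.}
The $Y_\ell$ are independent centered random functions on the cube, with
\[
\E[Y_\ell(\sigma)Y_\ell(\sigma')]=\frac{\omega_\ell^2}2\Bigl(\frac{\langle\sigma,\sigma'\rangle}n\Bigr)^2.
\]
The Gaussian fields $Y'_\ell(\sigma)=\frac{\omega_\ell}{\sqrt2\,n}\sum_{i,j}g^\ell_{ij}\sigma_i\sigma_j$, with independent standard Gaussians $g^\ell_{ij}$, have the same covariances. We replace $Y_\ell$ by $Y_\ell'$ one index at a time, as in the invariance principle of \citet{moo}.

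In any of the hybrids, write $F_D=U+U_\ell$, where $U$ does not involve the $\ell$th field and $U_\ell$ is linear in it. Given the other fields, the first two moments of $U_\ell$ are unchanged by the replacement. Moreover,
\[
\E[U_\ell^2]\le\E\Bigl[\frac{\omega_\ell^2R^2}2\sum_{k<D}\Bigl(\frac{nb_nR^2}2\Bigr)^k\Bigr]=\Oo(\omega_\ell^2/n).
\]
Since $U_\ell$ is a polynomial of degree at most $2D$ in Gaussian variables, hypercontractivity gives $\E|U_\ell|^3=\Oo(\omega_\ell^3n^{-3/2})$. By Taylor's formula, for every bounded $\varphi$ with three bounded derivatives,
\begin{equation}\label{lind}
|\E\varphi(F_D(Y))-\E\varphi(F_D(Y'))|=\Oo\Bigl(n^{-3/2}\sum_\ell\omega_\ell^3\Bigr)=\Oo(n^{-1/2}).
\end{equation}

\paragraph{Step 5: the Sherrington--Kirkpatrick model.}
We can write $\sum_\ell Y_\ell'(\sigma)=\sqrt{b_n/(2n)}\sum_{i,j}g_{ij}\sigma_i\sigma_j$ with independent standard Gaussians $g_{ij}$. Put
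\[
V_n(t)\coloneqq\E_\sigma\exp\Bigl\{\sqrt{\frac t{2n}}\sum_{i,j}g_{ij}\sigma_i\sigma_j-\frac{tn}4\Bigr\}.
\]
Then $\E[V_n(t)V_n(t')]=\E[e^{\sqrt{tt'}\,nR^2/2}]$. By the central limit theorem and the uniform integrability in Step~2, this tends to $(1-b)^{-1/2}$ when $t,t'\to b$. In particular, $V_n(b_n)-V_n(b)\to0$ in $L^2$.

Gaussian integration by parts gives $\E[V_n(b_n)F_D(Y')]=\E[F_D(Y')^2]$. Because $\omega_\ell\le1$, we have $\sum_{|\mathcal J|=k}\prod_{\ell\in\mathcal J}\omega_\ell^2=(nb_n)^k/k!+\Oo(n^{k-1})$. Hence, with $g\sim N(0,1)$,
\[
\E[F_D(Y)^2]=\E[F_D(Y')^2]\longrightarrow\sum_{k\le D}\frac{\E(bg^2/2)^k}{k!}.
\]
As $D\to\infty$, this increases to $(1-b)^{-1/2}$. With \eqref{approx}, it follows that $\E[W_n^2]\to(1-b)^{-1/2}$. It also follows that
\[
\lim_{D\to\infty}\limsup_n\E(V_n(b)-F_D(Y'))^2=0.
\]
By \eqref{approx} and \eqref{lind}, it remains only to find the limit law of $V_n(b)$.

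\citet{alr} proved the following for $0\le b<1$. If $\mathcal Z_n=\E_\sigma\exp\{\sqrt{b/n}\sum_{i<j}g_{ij}\sigma_i\sigma_j\}$, then
\[
\log(\mathcal Z_n/\E[\mathcal Z_n])\xrightarrow{d}N(-v/2,v),\qquad v=-\tfrac12(\log(1-b)+b).
\]
The terms with $i\ne j$ in $V_n(b)$ produce a copy of $\mathcal Z_n/\E[\mathcal Z_n]$. The diagonal terms multiply it by an independent $\mathrm{Lognormal}(-b/4,b/2)$ variable. Since $v+b/2=\lambda$, the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:pair}}

We use two inequalities for centered Gaussian processes and closed symmetric convex sets. By \citet{anderson}, the probability of such a set cannot increase when the process is shifted, or when its covariance is increased in the positive semidefinite order. By \citet{royen}, any two such sets are nonnegatively correlated. The case $\rho=1$ is \eqref{kappa}, so assume $\rho<1$.

\paragraph{The case $H>1/2$.}
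Conditioning on $B$ and applying Anderson's inequality bounds the probability by
\[
\Pp\{\|B\|_\infty\le\e\}\,\Pp\{\sqrt{1-\rho^2}\,\|B'\|_\infty\le\e\}.
\]
The claim now follows from \eqref{kappa}.

\paragraph{The case $H=1/2$.}
By \citet[Lemma~3.1]{lx}, the limit equals $-\lambda_1(\rho)/2$, and $\lambda_1(\rho)\ge\frac{\pi^2}4(1+\sqrt{1-\rho^2})$. This is the claim.

\paragraph{The case $H<1/2$.}
Luo and Xu obtain their eigenvalue bound by splitting a planar Dirichlet form into two directional forms. We extend this idea to sums of Ornstein--Uhlenbeck processes. The new point is to run the second copy at a different speed.

Write $\|f\|_{[0,T]}=\sup_{[0,T]}|f|$. Fix $c>0$. For a process $F$ with an independent copy $F'$, define the event
\[
\mathcal A_T(F,w)\coloneqq\Bigl\{|F(t)\pm\sqrt c\,F'(ct)|\le w\sqrt{1+c}\ \text{ for both signs and all }t\in[0,T]\Bigr\}.
\]
Let $Y(t)=\sum_js_j\xi_j(t)$ be a finite sum, where the $\xi_j$ are independent stationary Ornstein--Uhlenbeck processes with covariances $e^{-m_j|t|}$. The process $(\xi_j)$ is reversible with respect to $\gamma$, with Dirichlet form $\mathcal E(u)=\sum_jm_j\int(\partial_ju)^2\dd\gamma$. Put
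\[
\chi(w)\coloneqq\inf\Bigl\{\mathcal E(u):\ u\in C_c^\infty(\{|\langle s,x\rangle|<w\}),\ \|u\|_{L^2(\gamma)}=1\Bigr\}.
\]

\begin{lemma}\label{lem:slice}
For $0<w'<w$,
\[
\liminf_{T\to\infty}\frac1T\log\Pp\{\|Y\|_{[0,T]}\le w\}\ge-\chi(w),\qquad\Pp(\mathcal A_T(Y,w'))\le e^{-(1+c)\chi(w)T}.
\]
\end{lemma}

\begin{proof}
Let $P_T$ be the self-adjoint semigroup of $(\xi_j)$ killed on leaving the slab $\{|\langle s,x\rangle|<w\}$. For an admissible $u$, the spectral theorem and Jensen's inequality give
\[
e^{-T\mathcal E(u)}\le\langle u,P_Tu\rangle\le\|u\|_\infty^2\,\Pp\{\|Y\|_{[0,T]}\le w\}.
\]
This proves the first bound.

For the second, consider the process $(\xi(t),\xi'(ct))$ in coordinates $(x,y)$. It is reversible with respect to $\gamma\otimes\gamma$. Put
\[
z^\pm=\frac{x\pm\sqrt c\,y}{\sqrt{1+c}},\qquad\partial_j^\pm=\frac{\partial_{x_j}\pm\sqrt c\,\partial_{y_j}}{\sqrt{1+c}}.
\]
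Its Dirichlet form is
\[
\sum_jm_j\int\bigl((\partial_{x_j}u)^2+c(\partial_{y_j}u)^2\bigr)=\frac{1+c}2\sum_\pm\sum_jm_j\int(\partial^\pm_ju)^2.
\]
Let $u$ be smooth with compact support in $\mathcal D=\{|\langle s,z^+\rangle|<w,\ |\langle s,z^-\rangle|<w\}$.

The change of variables from $(x,y)$ to $(z^+,z^\perp)$, with $z^\perp=(\sqrt c\,x-y)/\sqrt{1+c}$, is orthogonal. It preserves $\gamma\otimes\gamma$ and turns $\partial_j^+$ into $\partial/\partial z_j^+$. For fixed $z^\perp$, the function $u(\cdot,z^\perp)$ is supported in the slab. Integrating over $z^\perp$ gives $\sum_jm_j\int(\partial_j^+u)^2\ge\chi(w)\|u\|^2$. The same argument works for the minus sign.

So the semigroup killed on leaving $\mathcal D$ has $L^2$ norm at most $e^{-(1+c)\chi(w)T}$. This norm bounds the survival probability from the stationary start.
\end{proof}

We next approximate fBm by such sums. For $H<1/2$,
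\[
|t|^{2H}=\int_0^\infty2(1-e^{-m|t|})\,\varpi(\dd m),\qquad\varpi(\dd m)\coloneqq\frac{H}{\Gamma(1-2H)}m^{-1-2H}\dd m.
\]
Thus the spectral density of $B$, as a process with stationary increments, is $S=\int k_m\,\varpi(\dd m)$. Here $k_m(\omega)=m/(\pi(m^2+\omega^2))$ is the spectral density of the covariance $e^{-m|t|}$.

Fix $\delta\in(0,1)$ and an integer $N$. Let $m_j=e^{j\delta}$, and define $Y$ by taking $s_j^2=e^{-\delta}\varpi([m_j,m_{j+1}))$ for $|j|\le N$. Since $|m\,\partial_m\log k_m|\le1$, the spectral density $S_Y$ of $Y$ satisfies
\begin{equation}\label{sandwich}
S_Y\le S\le e^{2\delta}S_Y+\frac{v_N^2}{2\pi\omega^2}+\int_{m\ge m_{N+1}}k_m\,\varpi(\dd m),\qquad v_N^2\coloneqq2\int_{m<m_{-N}}m\,\varpi(\dd m).
\end{equation}
The middle term on the right belongs to a Brownian motion with variance $v_N^2$, and $v_N\to0$ as $N\to\infty$. The last term belongs to a stationary Gaussian process $G_N$. Its variance tends to zero, and its increments have variance at most $|t-t'|^{2H}$. By Dudley's bound, $\|G_N\|_{[0,1]}\to0$ in probability.

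Let $w=1+2\delta$, and let $\mathsf W$ be a standard Brownian motion. The upper bound in \eqref{sandwich} and Anderson's inequality give
\begin{multline*}
\Pp\{\|B\|_{[0,T]}\le e^\delta(w+\delta)+3\delta\}\\
\ge\Pp\{\|Y-Y(0)\|_{[0,T]}\le w+\delta\}\,\Pp\{\|v_N\mathsf W\|_{[0,T]}\le\delta\}\,\Pp\{\|G_N\|_{[0,T]}\le\delta\}.
\end{multline*}
By Royen's inequality, the first factor is at least $\Pp\{\|Y\|_{[0,T]}\le w\}\Pp\{|Y(0)|\le\delta\}$, and the third is at least $\Pp\{\|G_N\|_{[0,1]}\le\delta\}^{\lceil T\rceil}$. Let $T\to\infty$, and use self-similarity, \eqref{kappa} and Lemma~\ref{lem:slice}. We obtain
\[
\kappa_H\bigl(e^\delta(w+\delta)+3\delta\bigr)^{-1/H}\le\chi(w)+\frac{\pi^2v_N^2}{8\delta^2}-\log\Pp\{\|G_N\|_{[0,1]}\le\delta\}.
\]
So $N$ can be chosen with $\chi(w)\ge\kappa_H-\Oo_H(\delta)$.

For this $Y$, the lower bound in \eqref{sandwich} and the same two inequalities give
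\[
\Pp(\mathcal A_T(B,1))\le\Pp(\mathcal A_T(Y-Y(0),1))\le\frac{\Pp(\mathcal A_T(Y,1+\delta))}{\Pp(\mathcal A_0(Y,\delta))}\le\frac{e^{-(1+c)\chi(w)T}}{\Pp(\mathcal A_0(Y,\delta))}.
\]
Letting $T\to\infty$ and then $\delta\to0$, we conclude that
\begin{equation}\label{speed}
\limsup_{T\to\infty}\frac1T\log\Pp(\mathcal A_T(B,1))\le-(1+c)\kappa_H.
\end{equation}

It remains to choose the speed. Write $\theta=\theta_H$, $p=(1+\rho)/2$ and $q=1-p$, and take $c=(q/p)^\theta$. The process $\sqrt c\,B'(c\,\cdot)$ has the law of $c^{1/2+H}B'=\sqrt{q/p}\,B'$. The pair $\sqrt p\,B\pm\sqrt q\,B'$ has the law of $(B,B_\rho)$. By self-similarity,
\[
\Pp\{\|B\|_\infty\le\e,\ \|B_\rho\|_\infty\le\e\}=\Pp(\mathcal A_T(B,1)),\qquad T=(p(1+c))^{1/(2H)}\e^{-1/H}.
\]
Since $1/(2H)=\theta/(1-\theta)$, \eqref{speed} shows that the limit superior in the proposition is at most
\[
-\kappa_H\,p^{\theta/(1-\theta)}(1+c)^{1/(1-\theta)}=-\kappa_H\,(p^\theta+q^\theta)^{1/(1-\theta)}.
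\]

Finally, \citet[Theorem~1.1]{cfil}, applied on a one-point measure space, states that for $1<r<2$ and $x,y>0$ with $x^r+y^r=1$,
\[
(x+y)^r\ge(1+2^{2/r}xy)^{r-1}.
\]
With $r=1/\theta$, $x=p^\theta$ and $y=q^\theta$, this reads
\[
(p^\theta+q^\theta)^{1/(1-\theta)}\ge1+(4pq)^\theta=1+(1-\rho^2)^\theta.
\]
The proof is complete. \qed

\section{Conclusion}\label{sec:con}

We have determined the order of the discrepancy of fBm for every $H$, its exact constant for $H\in[\log2-1/2,1/2]\cup[\log2,1)$, and the fluctuations of the number of good signings for $H=1/2$.

Part of the argument does not depend on fBm. Let $X$ be a centered Gaussian element of a separable Banach space with $-\log\Pp\{\|X\|\le\e\}\sim\kappa\e^{-1/H}$ for some $H,\kappa>0$. Anderson's inequality gives Proposition~\ref{prop:pair} with exponent $1/(2H)$. In Lemma~\ref{lem:sub}, finitely many norming functionals can replace the set $\mathcal T_n$. Hence Theorem~\ref{thm:main}(1) holds for independent copies of $X$, with $\kappa$ in place of $\kappa_H$ and $\min\{H,\log2\}$ in place of $\alpha_H$. This addresses the question of \citet{lx} about general Gaussian processes and fields, for those with a power-law small-ball exponent.

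We expect the limit $(\kappa_H/\log2)^H$ to be correct for all $H\in(0,1)$. We have not proved this for $H<\log2-1/2$ or for $1/2<H<\log2$. By Section~\ref{sec:exist}, it would suffice to establish Proposition~\ref{prop:pair} with the exponent $1/\log4$ on these intervals.

Two further questions remain. For $H\ge1/2$ our algorithms do not reach the order $n^{1/2-H}$, and we do not know whether any efficient algorithm can. Also, Theorem~\ref{thm:conj} gives no rate for the probability that a good signing fails to exist. An exponential rate is what \citet{lx} would need to turn their overlap gap property into a hardness theorem.

\end{document}
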